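\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{An entropy estimate and mass conservation for discrete
coagulation-fragmentation equations with arbitrary diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

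\begin{abstract}
We prove an a priori bound on a mass-weighted entropy for discrete
coagulation-fragmentation systems with diffusion. It holds for every
weak solution, in every dimension, and it does not depend on the
diffusion constants, which may tend to zero at any rate, oscillate or
be unbounded.

As a first application, mass is conserved whatever the diffusion for
the constant and Brownian coagulation coefficients, for $(ij)^\alpha$
with $\alpha\le 2/5$, for $i^\gamma+j^\gamma$ with $\gamma\le 3/8$,
and for $(ij/(i+j))^\lambda$ in the optimal range $\lambda\le1$. As a
second application, weak solutions with bounded initial mass density
are unique for bounded monotone coefficients, again whatever the
diffusion. Finally, we show that such results cannot follow from an
upper bound on the coefficients alone: there are bounded coefficients
for which degenerate diffusion produces gelation.
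\end{abstract}

\noindent Subject Class: 35B45, 35K57, 82D60

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge1$, be a smooth bounded domain containing
clusters which diffuse, merge in pairs and break up. The concentration
$c_i=c_i(t,x)\ge0$ of clusters of size $i\ge1$ obeys
\begin{equation}\label{eq:cfd}
\begin{aligned}
 \partial_tc_i-d_i\Delta c_i&=Q_i+F_i &&\text{in }(0,\infty)\times\Omega,\\
 \nabla c_i\cdot n&=0 &&\text{on }(0,\infty)\times\partial\Omega,\\
 c_i(0,\cdot)&=c_i^0 &&\text{in }\Omega,
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:QF}
\begin{aligned}
 Q_i&=Q_i^+-Q_i^-:=\frac12\sum_{j<i}a_{j,i-j}\,c_jc_{i-j}
   -\sum_{j\ge1}a_{i,j}\,c_ic_j,\\
 F_i&=F_i^+-F_i^-:=\sum_{j>i}B_j\beta_{j,i}\,c_j-B_ic_i .
\end{aligned}
\end{equation}
Throughout the paper the coefficients are nonnegative and satisfy
\begin{equation}\label{eq:basic}
 d_i>0,\qquad a_{i,j}=a_{j,i},\qquad B_1=0,\qquad
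 \sum_{i<j}i\,\beta_{j,i}=j\quad(j\ge2).
\end{equation}
For a finitely supported sequence $(\varphi_i)$ one then has
\begin{equation}\label{eq:weak}
\begin{aligned}
 \sum_i i\varphi_iQ_i&=\sum_{i,j}a_{i,j}\,i\,c_ic_j\,(\varphi_{i+j}-\varphi_i),\\
 \sum_i i\varphi_iF_i&=\sum_jB_jc_j\sum_{i<j}i\,\beta_{j,i}\,(\varphi_i-\varphi_j).
\end{aligned}
\end{equation}
The formal choice $\varphi\equiv1$ suggests that the integral of the
mass density $\rho:=\sum_i i\,c_i$ is constant in time. This may be
false, because mass can reach infinite size in finite time. One then
speaks of \emph{gelation}.

Without space dependence there is no gelation when
$a_{i,j}\le C(i+j)$ \cite{BC}. Ca\~nizo, Desvillettes and Fellner
\cite{CDF} extended this to \eqref{eq:cfd} for almost all such
coefficients, using an $L^2$ bound on $\rho$ obtained by duality. That
bound requires $0<\inf_id_i\le\sup_id_i<\infty$. In most physical
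situations, however, large clusters hardly move and $d_i\to0$. Mass
can then pile up where the large clusters are, and this speeds up
coagulation. Our aim is to find out whether gelation can be excluded
\emph{with no information at all on the $d_i$}.

We use the weak solutions of \cite{LM}, and write
$\Omega_T:=(0,T)\times\Omega$ and $\rho^0:=\sum_i i\,c_i^0$. We always
assume that $c_i^0\ge0$ and $\rho^0\in L^1(\Omega)$.

\begin{dfn}\label{def}
A weak solution of \eqref{eq:cfd} is a sequence of nonnegative
functions $c_i\in C([0,\infty);L^1(\Omega))$ such that
$Q_i^\pm,F_i^\pm\in L^1(\Omega_T)$ for all $T>0$,
$\int_\Omega\rho(t)\le\int_\Omega\rho^0$ for all $t\ge0$, and
\[
 c_i(t)=e^{td_i\Delta}c_i^0+\int_0^te^{(t-s)d_i\Delta}(Q_i+F_i)(s)\,ds ,
\]
where $e^{t\Delta}$ is the Neumann heat semigroup on $L^1(\Omega)$.
\end{dfn}

\begin{thm}[Lauren\c cot--Mischler \cite{LM}]\label{thm:LM}
If $a_{i,j}/j\to0$ and $B_j\beta_{j,i}/j\to0$ as $j\to\infty$ for each
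fixed $i$, then a weak solution exists.
\end{thm}

Theorem \ref{thm:LM} applies in all the situations considered below.
Our assumption on coagulation involves a sequence of weights $w_i>0$.

\begin{hyp}\label{hyp}
One of the following holds.
\begin{itemize}
\item[(a)] $a_{i,j}=(ij)^\alpha$ with $0\le\alpha\le2/5$, and
$w_i=i^{2\alpha}$.
\item[(b)] $a_{i,j}=i^\alpha j^\gamma+i^\gamma j^\alpha$ and
$w_i=i^{\alpha+\gamma}$, where $0\le\alpha\le\gamma$ and
\begin{equation}\label{eq:range}
 \pi\big(\alpha+\gamma+(\gamma-\alpha)^2\big)
 <2\cos\frac{\pi(\gamma-\alpha)}2 .
\end{equation}
This is true in particular whenever $\alpha+\gamma\le3/8$.
\item[(c)] $a_{i,j}=(i^{1/3}+j^{1/3})(i^{-1/3}+j^{-1/3})$, the Brownian
coefficient, and $w_i=1$.
\item[(d)] For some weights $w_i>0$ and some $\kappa\in[0,1)$,
\begin{equation}\label{eq:mono}
 a_{i,j}\le w_i,\qquad
 \frac{a_{i,j}}{w_i}\le\Big(1+\frac{\kappa j}{i+j}\Big)
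 \frac{a_{i+j,j}}{w_{i+j}}\qquad(i,j\ge1).
\end{equation}
\end{itemize}
\end{hyp}

A constant factor in $a_{i,j}$ can be removed by rescaling $c$. On the
fragmentation and the initial data we assume, for some $b\ge0$,
\begin{gather}
 B_j\beta_{j,i}\le b\,\frac{a_{i,j}}{i\,w_i}\qquad(i<j),\label{eq:frag}\\
 \int_\Omega\sum_i i\,c_i^0\log(1+i\,w_ic_i^0)\,dx<\infty.\label{eq:data}
\end{gather}
Set $\Phi(g):=g\log_+g-(g-1)_+\ge0$, so that $\Phi'=\log_+$, and define
\[
 \cE(c):=\int_\Omega\sum_i\frac{\Phi(i\,w_ic_i)}{w_i}\,dx,\qquad
 \cD(c):=\sum_{i\le j}a_{i,j}\,i\,c_ic_j .
\]
The following estimate takes the place of the duality bound.

\begin{prp}\label{prp:entropy}
Assume Hypothesis \ref{hyp}, \eqref{eq:frag} and \eqref{eq:data}. There
are constants $\eps,C>0$, depending only on $(a_{i,j})$, $(w_i)$ and
$b$, such that for any $d_i>0$ every weak solution satisfies
\begin{equation}\label{eq:entropy}
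 \cE(c(t))+\eps\int_{\Omega_t}\cD(c)\le\cE(c^0)+Ct\int_\Omega\rho^0<\infty
 \qquad(t\ge0).
\end{equation}
\end{prp}

The idea is the following. If $c_i$ varies slowly with $i$, then
$i\,w_ic_i$ is of the order of the rate at which clusters of size about
$i$ merge with one another. So $\cE$ is the mean, over the mass, of the
logarithm of this rate where the rate is large. Since $\cE$ is a sum
of convex functions of the individual $c_i$, any diffusion decreases
it. The main work is to show that coagulation, which spreads the mass
over more and more sizes, decreases it too, up to an error controlled
by the mass.

Our main result is the first application of this estimate.

\begin{thm}\label{thm:mass}
Assume Hypothesis \ref{hyp}, \eqref{eq:frag} and \eqref{eq:data}. Then,
in any dimension and for any diffusion constants $d_i>0$, every weak
solution conserves mass:
\[
 \int_\Omega\rho(t,x)\,dx=\int_\Omega\rho^0(x)\,dx\qquad(t\ge0).
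\]
The same is true for $a_{i,j}=ij/(i+j)$ and $B_i=0$, if \eqref{eq:data}
holds with $w_i=i$.
\end{thm}

\begin{rem}[Admissible coefficients and data]\label{rem:ex}
Case (d) with constant weights contains all bounded coefficients such
that $a_{i,j}\le a_{i+j,j}$. Moreover, $a_{i,j}=(ij/(i+j))^\lambda$
satisfies \eqref{eq:mono} for $0\le\lambda\le1$ with $w_i=i^\lambda$
and $\kappa=\lambda$, because $(1+s)^\lambda\le1+\lambda s$. For
$\lambda>1$ this coefficient gels already in the space homogeneous
case \cite{F}, so Theorem \ref{thm:mass} is optimal for this family.

In cases (a)--(c), condition \eqref{eq:frag} holds if
$B_j\beta_{j,i}\le b/i$, for instance for bounded rates $B_j$ and
uniform binary break-up $\beta_{j,i}=2/(j-1)$. In these cases
\eqref{eq:data} holds if $\rho^0\log(1+\rho^0)$ and
$\sum_i i\log i\,c_i^0$ are integrable.
\end{rem}

For bounded monotone coefficients the entropy can be replaced by a
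maximum principle. This gives our second application.

\begin{thm}\label{thm:unique}
Assume that $\sup_{i,j}a_{i,j}<\infty$, that $a_{i,j}\le a_{i+j,j}$ for
all $i,j$, that $B_j\beta_{j,i}\le b/j$ for $i<j$, and that
$m_0:=\sup_i i\,\|c_i^0\|_{L^\infty}<\infty$. Then for any $d_i>0$
there is exactly one weak solution. It conserves mass and satisfies
$i\,c_i(t,x)\le m_0e^{bt}$.
\end{thm}

Before our last result, we review what was known. For diffusion
constants bounded above and below, the method of \cite{CDF} was
developed in \cite{BDF,Br} to obtain smoothness. Bouton \cite{Bo}
recently proved mass conservation and uniqueness of smooth solutions
for $a_{i,j}\le C(i+j)$ and $N\le2$.

For degenerate diffusion, Hammond and Rezakhanlou \cite{HR} obtained
mass conservation in $\R^N$ when $a_{i,j}=o((i+j)(d_i+d_j))$, and
uniqueness when in addition $d_i$ is nonincreasing and lies between
two powers of $i$. See \cite{R} for fragmentation, and \cite{CDF2} for
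a proof of mass conservation by duality. For $d_i=i^{-\phi}$ and
coefficients of homogeneity $\lambda$, these results need
$\lambda+\phi\le1$. Norris \cite{N} assumes instead that $d_i$ is
nonincreasing and $a_{i,j}\le(d_id_j)^{N/2}\psi(i)\psi(j)$ with $\psi$
sublinear. The prospect of proving mass conservation in some part of
the region $\lambda+\phi\ge1$ is raised, for the continuous equation,
in the appendix of \cite{YRH}. To our knowledge, mass conservation and
uniqueness were open even for $a_{i,j}=1$, $d_i=i^{-2}$ and $N=3$.

The closest earlier estimates to \eqref{eq:entropy} are those of
Lauren\c cot and Mischler \cite{LM2} and of Mischler and Rodriguez
Ricard \cite{MR}. They show that \emph{unweighted} convex functionals,
such as $L^p$ norms, decrease under the Galkin--Tupchiev condition
$a_{i,j}\le a_{i+j,j}$ or a variant of it, and they use this to
construct solutions of the continuous model. Lyapunov functionals for
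the space homogeneous equation with constant coefficient are found in
\cite{LM3}. The new point here is the weights, which are strong enough
to control the flux of mass towards infinity.

The results on gelation just quoted use only an upper bound on
$a_{i,j}$, whereas Hypothesis \ref{hyp} uses the structure of the
coefficient. Our last theorem shows that this cannot be avoided.

\begin{thm}\label{thm:gel}
Let $B_i=0$. In any domain $\Omega$ there are coefficients
$0\le a_{i,j}\le1$, diffusion constants $0<d_i\le1$ and initial data
such that every weak solution satisfies
$\int_\Omega\rho(1)<\int_\Omega\rho^0$. One can require in addition
either of the following:
\begin{itemize}
\item[(i)] $\sum_i i^m\|c_i^0\|_{L^p}<\infty$ for all $m,p\in[1,\infty)$;
\item[(ii)] $(d_i)$ is nonincreasing and \eqref{eq:data} holds with
$w_i=i$.
\end{itemize}
\end{thm}

By (i), the assumption $\inf_id_i>0$ cannot be dropped from the mass
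conservation theorem of \cite{CDF}, even for bounded coefficients.

\begin{rem}[What is left open]
We do not claim that the ranges in (a) and (b) are optimal. In
particular we do not know whether $(ij)^\alpha$ conserves mass for
every diffusion when $2/5<\alpha\le1/2$. Also, \eqref{eq:frag} forces
the rates $B_j$ to be bounded, and we do not treat stronger
fragmentation.
\end{rem}

Proposition \ref{prp:entropy} is proved in Section \ref{sec:estimate}.
Sections \ref{sec:mass} and \ref{sec:unique} contain the two
applications, and Section \ref{sec:gel} the proof of Theorem
\ref{thm:gel}. An Appendix checks the positivity of the Mellin symbol
on which Section \ref{sec:estimate} relies.

\section{The entropy estimate}\label{sec:estimate}

We write
\[
 g_i:=i\,w_ic_i,\qquad h_i:=\log_+g_i .
\]
In all four cases of Hypothesis \ref{hyp} we have
$a_{i,j}/w_i\le C(j/i)^\sigma$ for $i\le j$, with some $\sigma<1$.
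Hence
\begin{equation}\label{eq:sum}
 \sum_{i\le j}\frac{a_{i,j}}{w_i}\le Cj .
\end{equation}
By \eqref{eq:weak}, the entropy produced by coagulation is
\[
 \cP(c):=\sum_{i,j}\frac{a_{i,j}}{w_i}\,c_j\,g_i\,(h_{i+j}-h_i).
\]
The core of the paper is the following inequality, in which space and
time play no role.

\begin{lem}\label{lem:key}
Under Hypothesis \ref{hyp} there are $\eps,C>0$ such that every
finitely supported sequence $c_i\ge0$ satisfies
\[
 \cP(c)\le C\rho-2\eps\,\cD(c).
\]
\end{lem}

\begin{proof}
For $u,v\ge0$ and $\vartheta>0$ we have
\begin{equation}\label{eq:elem}
 u(\log_+v-\log_+u)\le\vartheta(v-1)_+-(1+\log\vartheta)(u-1)_+
 +(\vartheta-1-\log\vartheta).
\end{equation}
Indeed, let $\hat u=\max\{u,1\}$ and $\hat v=\max\{v,1\}$. The left
side is at most $\hat u\log(\hat v/\hat u)$. By $\log s\le s-1$ with
$s=\vartheta\hat v/\hat u$, this is at most
$\vartheta\hat v-(1+\log\vartheta)\hat u$, which is the right side.

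\medskip\noindent\emph{Case (d).}
We apply \eqref{eq:elem} with $\vartheta=1$, then \eqref{eq:mono} with
$k=i+j$:
\begin{equation}\label{eq:cased}
\begin{aligned}
 \cP(c)&\le\sum_{i,j}\frac{a_{i,j}}{w_i}\,c_j
   \big[(g_{i+j}-1)_+-(g_i-1)_+\big]\\
 &\le\kappa\sum_{k>j}\frac jk\,\frac{a_{k,j}}{w_k}\,c_j(g_k-1)_+
   -\sum_{k\le j}\frac{a_{k,j}}{w_k}\,c_j(g_k-1)_+\\
 &\le\rho-(1-\kappa)\cD(c).
\end{aligned}
\end{equation}
The last line uses $g_k-1\le(g_k-1)_+\le g_k$ and $a_{k,j}\le w_k$.

\medskip\noindent\emph{Cases (a)--(c).}
Here $w_i=i^\lambda$ with $0\le\lambda<1$, and $a_{i,j}/w_i$ is a
finite sum
\begin{equation}\label{eq:monomials}
 \frac{a_{i,j}}{w_i}=\sum_mC_m\Big(\frac ji\Big)^{\gamma_m},\qquad
 C_m>0,\qquad \nu_m:=\frac{1+\lambda}2-\gamma_m\in(0,1).
\end{equation}
In particular $|\gamma_m|<1$. We put $\kappa=24/25$ in case (a), and
$\kappa=0$ in cases (b) and (c).

\smallskip\noindent\emph{1. Reduction to a bilinear form.}
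In the term of $\cP(c)$ with indices $i,j,m$ we use \eqref{eq:elem}
with $\vartheta=\vartheta_m(j/i)$, where
\[
 \vartheta_m(r):=\frac{1+(1+\kappa)r}{(1+r)^{1+\gamma_m}} .
\]
The function $r^{\gamma_m}(\vartheta_m-1-\log\vartheta_m)(r)$ is
$O(r^{2+\gamma_m})$ for $r\le1$, and $O(r^\sigma)$ with some $\sigma<1$
for $r\ge1$. The sum over $i\ge1$ of its values at $r=j/i$ is therefore
at most $Cj$. Thus the last term of \eqref{eq:elem} contributes at most
$C\rho$. For the first term of \eqref{eq:elem}, note that with $k=i+j$,
\[
 (j/i)^{\gamma_m}\,\vartheta_m(j/i)=(j/k)^{\gamma_m}\,(1+\kappa j/k).
\]
Consequently
\[
 \cP(c)\le C\rho-\sum_mC_m\sum_{k,j}(g_k-1)_+\,c_j\,
 (j/k)^{\gamma_m}\,\Psi_m(j/k),
\]
where $\Psi_m(r):=\one_{r\ge1}-\kappa r\one_{r<1}+\log\vartheta_m(r)$.
Introduce
\begin{gather*}
 X_k:=k^{(1+\lambda)/2}c_k,\qquad
 Y_k:=\min\{X_k,\,k^{-(1+\lambda)/2}\},\\
 H(r):=\sum_mC_m\,r^{-\nu_m}\,\Psi_m(r).
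\end{gather*}
Since $(g_k-1)_+=k^{(1+\lambda)/2}(X_k-Y_k)$, the last inequality reads
\begin{equation}\label{eq:bilinear}
 \cP(c)\le C\rho+\sum_{k,j}Y_kX_jH(j/k)-\sum_{k,j}X_kX_jH(j/k).
\end{equation}

\smallskip\noindent\emph{2. Dyadic bounds.}
For nonnegative sequences let
\[
 \|X\|^2:=\sum_{n\ge0}\Big(\sum_{2^n\le k<2^{n+1}}X_k\Big)^2 ,
\]
and write $\mu(r):=\min\{r,1/r\}$. Grouping the indices into dyadic
blocks and using Young's convolution inequality on $\mathbb Z$, we get
\[
 \sum_{k,j}Y_kX_j\,\mu(j/k)^\sigma\le C_\sigma\|X\|\,\|Y\|
\]
for every $\sigma>0$ and all nonnegative sequences $X,Y$. We have
$\Psi_m(r)=O(r)$ as $r\to0$ and $\Psi_m(r)=O(\log r)$ as $r\to\infty$,
so $|H|\le C\mu^\sigma$ for some $\sigma>0$. Also
$\cD(c)=\sum_mC_m\sum_{k\le j}X_kX_j(k/j)^{\nu_m}$. Hence
\begin{equation}\label{eq:dyadic}
 \sum_{k,j}Y_kX_jH(j/k)\le C\|X\|\,\|Y\|,\qquad \cD(c)\le C\|X\|^2 .
\end{equation}
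The sum of $Y_k$ over the $n$-th block is at most
$2^{n(1-\lambda)/2}$. It is also at most
$2^{(n+1)(1+\lambda)/2}\sum c_k$, the sum being over that block.
Multiplying these two bounds gives
\begin{equation}\label{eq:Y}
 \|Y\|^2\le2\rho .
\end{equation}

\smallskip\noindent\emph{3. Coercivity.}
The last sum in \eqref{eq:bilinear} is a quadratic form with a
homogeneous kernel, as in Hilbert's inequality
\cite[Chapter IX]{HLP}, and the Mellin transform diagonalises it. Let
$H^s(r):=\frac12(H(r)+H(1/r))$ for $r\ne1$. The only discontinuity of
$H$ is an upward jump at $r=1$, where $H$ is right-continuous. So $H^s$
extends continuously to $r=1$, with $H^s(1)\le H(1)$.

For $0<\re z<1$ and $q>0$ one has
\[
 \int_0^\infty\log(1+qr)\,r^{-z-1}\,dr=\frac{\pi q^z}{z\sin\pi z}.
\]
Therefore the Fourier transform of the even, continuous and integrable
function $\ell\mapsto H^s(e^\ell)$ is
\begin{equation}\label{eq:symbol}
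 S(\xi)=\sum_mC_m\re\Big[\frac1{z_m}-\frac\kappa{1-z_m}
 +\frac{\pi\big((1+\kappa)^{z_m}-1-\gamma_m\big)}{z_m\sin\pi z_m}\Big],
\end{equation}
where $z_m:=\nu_m+\ii\xi$. Clearly $S(\xi)=O(\xi^{-2})$ at infinity.
Lemma \ref{lem:symbol} in the Appendix shows that
$S(\xi)\ge2\eps_0/(1+\xi^2)$ for some $\eps_0>0$. As $2/(1+\xi^2)$ is
the Fourier transform of $e^{-|\ell|}$, Fourier inversion gives
\begin{align*}
 \sum_{k,j}X_kX_jH(j/k)
 &\ge\sum_{k,j}X_kX_jH^s(j/k)
 =\frac1{2\pi}\int_\R S(\xi)\Big|\sum_kX_kk^{\ii\xi}\Big|^2d\xi\\
 &\ge\eps_0\sum_{k,j}X_kX_j\,\mu(j/k)\ge\frac{\eps_0}2\|X\|^2 .
\end{align*}
Together with \eqref{eq:bilinear}--\eqref{eq:Y}, this yields
\[
 \cP(c)\le C\rho+C\rho^{1/2}\|X\|-\frac{\eps_0}2\|X\|^2
 \le C'\rho-\frac{\eps_0}4\|X\|^2 ,
\]
and the second bound in \eqref{eq:dyadic} finishes the proof.
\end{proof}

The diffusion enters Proposition \ref{prp:entropy} only through the
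following standard fact.

\begin{lem}\label{lem:kato}
Let $d>0$, $u^0\in L^1(\Omega)$, $f\in L^1(\Omega_T)$ and
\[
 u(t)=e^{td\Delta}u^0+\int_0^te^{(t-s)d\Delta}f(s)\,ds .
\]
If $\Theta'$ is bounded, Lipschitz and nondecreasing, then
\[
 \int_\Omega\Theta(u(t))\le\int_\Omega\Theta(u^0)
 +\int_{\Omega_t}\Theta'(u)f\qquad(0\le t\le T).
\]
The same holds for $\Theta(u)=u_+$, with $\Theta'(u)=\one_{u>0}$.
\end{lem}

\begin{proof}
For smooth compactly supported $u^0$ and $f$, multiply the equation by
$\Theta'(u)$ and integrate by parts. For general data, approximate
$u^0$ and $f$ in $L^1$. The solutions converge in $C([0,T];L^1)$, and
almost everywhere along a subsequence, so the inequality passes to the
limit. For $u_+$, take $\Theta'(u)=\min\{1,nu_+\}$ and let
$n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:entropy}]
We have $\cE(c^0)<\infty$ by \eqref{eq:data}.

\smallskip\noindent\emph{1. The inequality for a single size.}
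We show by induction on $i$ that $h_iQ_i^\pm$ and $h_iF_i^\pm$ lie in
$L^1(\Omega_T)$ for all $T$, and that
\begin{equation}\label{eq:single}
 \int_\Omega\frac{\Phi(g_i(t))}{w_i}\le\int_\Omega\frac{\Phi(g_i(0))}{w_i}
 +\int_{\Omega_t}i\,h_i\,(Q_i+F_i).
\end{equation}
Let $j+k=i$. By \eqref{eq:elem} with $\vartheta=1$ we have
$g_jh_i\le g_jh_j+g_i$. Under Hypothesis \ref{hyp}, $a_{j,k}>0$ implies
$a_{i,k}>0$. Therefore, with a constant depending on $i$,
\[
 a_{j,k}\,c_jc_kh_i\le h_jQ_j^-+C\,Q_i^- .
\]
So $h_iQ_i^+\in L^1(\Omega_T)$ by the induction hypothesis (for $i=1$,
$Q_1^+=0$).

Next, \eqref{eq:frag} gives $F_i^+\le\frac12Q_i^-$ on the set
$\{g_i>2b\}$. With $h_i^n:=\min\{h_i,n\}$ it follows that
\[
 h_i^nF_i^+\le\tfrac12h_i^nQ_i^-+\log_+(2b)\,F_i^+ .
\]
Apply Lemma \ref{lem:kato} to $u=g_i$, with $\Theta'=\min\{\log_+,n\}$
and $\Theta=0$ on $(-\infty,1]$. It shows that
$\int_{\Omega_T}h_i^n(\frac12Q_i^-+F_i^-)$ is bounded uniformly in $n$.
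Hence $h_iQ_i^-$, $h_iF_i^-$ and then $h_iF_i^+$ are integrable.
Letting $n\to\infty$ gives \eqref{eq:single}.

\smallskip\noindent\emph{2. Summation.}
Let $c^K:=(c_i\one_{i\le K})_i$. By \eqref{eq:weak} and
\eqref{eq:frag},
\begin{align*}
 \sum_{i\le K}i\,h_i(Q_i+F_i)\le\cP(c^K)
 &+\sum_{i<j\le K}\frac{a_{i,j}}{w_i}\,c_j\,b\,h_i\\
 &+\sum_{i\le K<j}\frac{a_{i,j}}{w_i}\,c_j\,(b-g_i)\,h_i .
\end{align*}
Let $\eps$ be as in Lemma \ref{lem:key}. We have $bh_i\le\eps g_i+C$
and $(b-g_i)h_i\le C$, with $C$ depending only on $b$ and $\eps$. By
\eqref{eq:sum}, the last two sums are together at most
$\eps\cD(c^K)+C\rho$. Lemma \ref{lem:key} then gives
\[
 \sum_{i\le K}i\,h_i(Q_i+F_i)\le C\rho-\eps\,\cD(c^K).
\]
We sum \eqref{eq:single} over $i\le K$, use
$\int_\Omega\rho\le\int_\Omega\rho^0$, and let $K\to\infty$ by
monotone convergence.
\end{proof}

\section{First application: mass conservation}\label{sec:mass}

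\begin{lem}\label{lem:flux}
If a weak solution satisfies $\cD(c)\in L^1(\Omega_T)$, then it
conserves mass on $[0,T]$.
\end{lem}

\begin{proof}
Use \eqref{eq:weak} with $\varphi_i=\min\{1,(2-i/K)_+\}$. The
fragmentation term is nonnegative, since $\varphi$ is nonincreasing.
The difference $\varphi_{i+j}-\varphi_i$ vanishes unless $i<2K$ and
$i+j>K$, and then $i\,|\varphi_{i+j}-\varphi_i|\le2\min\{i,j\}$. The
heat semigroup preserves integrals, so for $t\le T$
\[
 \int_\Omega\rho(t)\ge\int_\Omega\sum_i i\varphi_ic_i^0
 -4\int_{\Omega_T}\sum_{j>K/2}\ \sum_{i\le j}a_{i,j}\,i\,c_ic_j .
\]
The last term tends to $0$ as $K\to\infty$, by dominated convergence.
Thus $\int_\Omega\rho(t)\ge\int_\Omega\rho^0$. The opposite inequality
is part of Definition \ref{def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
The first statement follows from Proposition \ref{prp:entropy} and
Lemma \ref{lem:flux}.

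Now let $a_{i,j}=ij/(i+j)$, $w_i=i$ and $B_i=0$. Step 1 of the proof of
Proposition \ref{prp:entropy} is unchanged. Condition \eqref{eq:mono}
holds with $\kappa=1$, so \eqref{eq:cased} gives no bound on $\cD$. We
use instead the entropy which leaves through size $K$.

By \eqref{eq:weak}, a pair with $i\le K<i+j$ contributes to
$\sum_{i\le K}i\,h_iQ_i$ the amount
\[
 -\frac{a_{i,j}}{w_i}\,c_j\,g_ih_i
 =-\frac{a_{i,j}}{w_i}\,c_j\,\big[(g_i-1)_++\Phi(g_i)\big].
\]
The part containing $\Phi(g_i)$ is not used when \eqref{eq:cased} is
applied to $c^K$. Hence
\[
 \sum_{i\le K}i\,h_iQ_i\le\rho-\sum_{i\le K<i+j}\frac j{i+j}\,c_j\,\Phi(g_i).
\]
By \eqref{eq:single}, the integral of the last sum over $\Omega_T$ is
at most $C_T:=\cE(c^0)+T\int_\Omega\rho^0$. For each $\eta>0$ there is
$C_\eta$ such that $g\le\eta\Phi(g)+C_\eta$ for all $g\ge0$. Therefore
\begin{align*}
 \int_\Omega\sum_{i\le K}i\,\big(c_i^0-c_i(T)\big)
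 &=\int_{\Omega_T}\sum_{i\le K<i+j}\frac j{i+j}\,c_j\,g_i\\
 &\le\eta\,C_T+C_\eta\int_{\Omega_T}\sum_jj\,c_j\min\{1,j/K\}.
\end{align*}
We let $K\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Second application: uniqueness for bounded monotone
coefficients}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Existence follows from Theorem \ref{thm:LM}. The assumption on
fragmentation and \eqref{eq:basic} give $B_j\le b$ and
$B_j\sum_{i<j}\beta_{j,i}\le b$.

\smallskip\noindent\emph{1. The pointwise bound.}
Let $c$ be any weak solution and $m=m(t):=m_0e^{bt}$. Fix $K$, and put
$\chi_i:=\one_{\{ic_i>m\}}$ for $i\le K$ and $\chi_i:=0$ for $i>K$. For
$i\le K$ and any $k$ we have
\[
 i\,c_i\,(\chi_k-\chi_i)\le m\,(\chi_k-\chi_i).
\]
So \eqref{eq:weak} and $a_{i,j}\le a_{i+j,j}$ give
\begin{align*}
 \sum_i i\chi_iQ_i&\le m\sum_jc_j\sum_i
   \big(a_{i+j,j}\,\chi_{i+j}-a_{i,j}\,\chi_i\big)\le0,\\
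 \sum_i i\chi_iF_i&\le m\sum_i\chi_i\sum_{j>i}\frac{b\,i}{j^2}
   +b\sum_{j>K}j\,c_j\le m'\sum_i\chi_i+b\sum_{j>K}j\,c_j .
\end{align*}
Apply Lemma \ref{lem:kato} to $u=ic_i-m$, for which $u^0\le0$ and
$f=i(Q_i+F_i)-m'$. Summing over $i\le K$, we find
\[
 \int_\Omega\sum_{i\le K}\big(i\,c_i(t)-m(t)\big)_+
 \le b\int_{\Omega_t}\sum_{j>K}j\,c_j .
\]
The right side tends to $0$ as $K\to\infty$, so $ic_i\le m$ for all
$i$. In particular $\cD(c)\le Cm\rho$, and mass is conserved by Lemma
\ref{lem:flux}.

\smallskip\noindent\emph{2. Uniqueness.}
We work on $[0,T]$. Splitting the sum at $i=1+\rho$ gives
\[
 \sum_ic_i\le m(T)\big(1+\log(1+\rho)\big)+1 .
\]
The number of clusters is thus exponentially integrable, and we can
use the argument of Yudovich \cite{Y}. Let $\bar c$ be a second weak
solution, with mass density $\bar\rho$. Put $W:=\sum_i|c_i-\bar c_i|$
and $Z:=3+\rho+\bar\rho$. Then $W\le C\log Z$, $\int_\Omega Z\le C$,
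and
\[
 \sum_i\big|(Q_i+F_i)[c]-(Q_i+F_i)[\bar c]\big|
 \le C\Big(1+\sum_i(c_i+\bar c_i)\Big)W\le C_1W\log Z .
\]
Let $\Lambda>0$. On the set $\{\log Z>\Lambda\}$ we have
$W\log Z\le C\log^2Z\le Ce^{-\Lambda/2}Z$. Since the heat semigroup is
a contraction on $L^1$, the function $y(t):=\int_\Omega W(t)$ satisfies
\[
 y(t)\le C_1\Lambda\int_0^ty(s)\,ds+Ce^{-\Lambda/2}.
\]
By Gronwall's lemma, $y(t)\le Ce^{(C_1t-1/2)\Lambda}$. Letting
$\Lambda\to\infty$, we get $y=0$ on $[0,1/(4C_1)]$. Finitely many
repetitions cover $[0,T]$.
\end{proof}

\section{Gelation with bounded coefficients}\label{sec:gel}

We build a chain of stages. In each stage, clusters of one size $p$
are absorbed by almost immobile \emph{seeds}, which occupy a finely
dispersed set of small measure. A seed which has absorbed $L$ clusters
becomes a cluster to be absorbed in the next stage. Each stage raises
the concentration, so the next one can be completed faster although
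the coefficients stay bounded.

Let $u$ be the concentration of clusters of size $p$, and $v_l$ that of
seeds which have absorbed $l$ of them, $0\le l<L$. With $k_l:=1-l/L$
and $v_{-1}:=0$, one stage is the Neumann problem
\begin{equation}\label{eq:stage}
\begin{aligned}
 \partial_tu-\delta\Delta u&=f-uq,\qquad q:=\sum_{l<L}k_lv_l,\\
 \partial_tv_l-\delta'\Delta v_l&=u\,(k_{l-1}v_{l-1}-k_lv_l),
\end{aligned}
\end{equation}
with $u(0)=u^0$, $v_0(0)=V$ and $v_l(0)=0$ for $l\ge1$. Its output is
$f^{\rm out}:=k_{L-1}uv_{L-1}$. For bounded nonnegative $u^0,V,f$ and
for $\delta>0$, $\delta'\ge0$, this system has a unique bounded mild
solution on $[0,1]$. Indeed, the nonlinearity is locally Lipschitz and
preserves positivity, and one has the a priori bounds
$u\le\|u^0\|_\infty+\|f\|_\infty$ and $\sum_lv_l\le\|V\|_\infty$.

\begin{lem}\label{lem:stage}
Let $L\ge2$, $0<\eta<1$, $0\le t_0\le1-\eta$, $d>0$ and
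$R'\ge R\ge4L^2\eta^{-3}$. Suppose that $u^0+\int_0^{t_0}f\,dt\ge R$ on
a set $E\subset\Omega$ of positive measure. Put
$\theta:=(1-\eta)^2R/(LR')$. Then there are $0<\delta'\le\delta\le d$
and sets $E'\subset G\subset E$, with $|G|=\theta|E|$ and
$|E'|\ge(1-\eta)|G|$, such that for $V=(1-\eta)^{-1}R'\,\one_G$,
\[
 \int_0^{t_0+\eta}f^{\rm out}\,dt\ge R'\qquad\text{on }E'.
\]
\end{lem}

\begin{proof}
Consider first $\delta'=0$. Put $t_1:=t_0+\eta$ and
$I(t):=\int_0^tu\,ds$. Since $k_{l+1}-k_l=-1/L$ and $k_L=0$, we have
$\partial_tq=-uq/L$. So $q=Ve^{-I/L}$ and $\int_0^tuq\,ds\le LV$. Also
$\partial_t\sum_lv_l=-f^{\rm out}$ and $\sum_lv_l\le Lq$, whence
\begin{equation}\label{eq:out}
 \int_0^{t_1}f^{\rm out}\,dt\ge V\big(1-Le^{-I(t_1)/L}\big).
\end{equation}
Integrating the equation for $u$ in time gives, in the mild sense,
\[
 \partial_tI-\delta\Delta I=u^0+\int_0^t(f-uq)\,ds\ge R\one_E-LV
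 \qquad(t\ge t_0).
\]
As $I(t_0)\ge0$, we obtain
\begin{equation}\label{eq:I}
 I(t_1)\ge\cT(R\one_E-LV),\qquad
 \cT:=\int_0^\eta e^{s\delta\Delta}\,ds .
\end{equation}

We now choose $\delta$, $G$ and $\delta'$, in this order. As
$\delta\to0$, $\cT\one_E\to\eta\one_E$ in $L^2$. Fix $\delta\le d$ such
that $E^*:=E\cap\{\cT\one_E>3\eta/4\}$ has measure larger than
$(1-\eta)|E|$.

Divide $\R^N$ into cubes of side $1/n$, and let $G_n\subset E$ contain
the fraction $\theta$ of the part of $E$ lying in each cube. Then
$\one_{G_n}\rightharpoonup\theta\one_E$ weakly in $L^2$. The operator
$\cT$ is compact on $L^2$. So for $G=G_n$ the right side of
\eqref{eq:I} converges strongly to $\eta R\,\cT\one_E$. Moreover,
$|G_n\cap E^*|\to\theta|E^*|$. For large $n$ we therefore have
\[
 I(t_1)\ge\eta^2R/2\ge2L^2/\eta
\]
on a subset of $G=G_n$ of measure larger than $(1-\eta)|G|$. Fix such
a $G$. Since $Le^{-2L/\eta}\le\eta/2$, \eqref{eq:out} shows that on
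this subset
\[
 \int_0^{t_1}f^{\rm out}\,dt\ge\frac{1-\eta/2}{1-\eta}\,R'>R' .
\]

Finally let $\delta'\to0$. The solutions of \eqref{eq:stage} are
uniformly bounded, and $e^{t\delta'\Delta}$ tends strongly to the
identity on $L^1$. By Gronwall's lemma they converge in $C([0,1];L^1)$
to the solution with $\delta'=0$. Hence $\int_0^{t_1}f^{\rm out}\,dt$
converges in measure, and any small enough $\delta'>0$ has the required
property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gel}]
\emph{1. The coefficients.}
Let $p_1:=1$ and $p_{n+1}:=s_n+L_np_n$, where
\[
 \text{(i)}\quad L_n=2,\ \ s_n=3n-1,\qquad\text{or}\qquad
 \text{(ii)}\quad L_n=2^n,\ \ s_n=2p_n .
\]
The sizes of stage $n$ are $p_n$ and $s_n+lp_n$, $0\le l<L_n$. The
sizes of all the stages are distinct. In case (ii), those of stage $n$
lie in $[p_n,p_{n+1})$. In case (i), the increasing sequences $p_n$,
$s_n$ and $s_n+p_n$ are congruent to $1$, $2$ and $0$ modulo $3$. Set
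\[
 a_{p_n,\,s_n+lp_n}=a_{s_n+lp_n,\,p_n}:=1-l/L_n\qquad(0\le l<L_n),
\]
and let all other $a_{i,j}$ vanish. The equations for $u=c_{p_n}$ and
$v_l=c_{s_n+lp_n}$ are then of the form \eqref{eq:stage}. Their source
$f=f_n$ is the output of stage $n-1$, with $f_1=0$. No stage is
influenced by the later ones.

\smallskip\noindent\emph{2. The data and the diffusion.}
Let
\[
 \eta_n:=(n+1)^{-2},\qquad R_n:=4L_n^2\eta_n^{-3},\qquad
 \tau_n:=\sum_{k<n}\eta_k<1 .
\]
Put $E_1:=\Omega$, $c_1^0:=R_1$, $\delta_0':=1$, and $c_{p_n}^0:=0$ for
$n\ge2$. For $n=1,2,\dots$ apply Lemma \ref{lem:stage} with
\[
 (L,\eta,t_0,d,R,R',E)=(L_n,\eta_n,\tau_n,\delta_{n-1}',R_n,R_{n+1},E_n).
\]
This yields $\delta_n$, $\delta_n'$, $V_n$ and $E_{n+1}:=E'$. The
conclusion of each step is the assumption of the next. We set
\[
 d_{p_n}:=\delta_n,\qquad d_{s_n+lp_n}:=\delta_n'\quad(0\le l<L_n),
 \qquad c_{s_n}^0:=V_n,
\]
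and let all remaining $c_i^0$ vanish. The remaining $d_i$ play no role.
We take them equal to $1$ in case (i). In case (ii) we take
$d_i=\delta_n'$ for $p_n<i<p_{n+1}$, so that $(d_i)$ is nonincreasing.

By construction $V_n\le2R_{n+1}$ and
\begin{equation}\label{eq:count}
 (1-\eta_n)^3\,\frac{R_n|E_n|}{L_n}\le R_{n+1}|E_{n+1}|
 \le\int_\Omega V_n\le\frac{R_n|E_n|}{L_n}.
\end{equation}
Thus $\int_\Omega V_n\le C/(L_1\cdots L_n)$. In case (i) this gives
$\|V_n\|_{L^p}\le Cn^62^{-n/p}$, while $s_n\le3n$. In case (ii) we have
$p_n\le CL_1\cdots L_{n-1}$, so $s_n\int_\Omega V_n\le C2^{-n}$ and
$\log(1+s_n^2V_n)\le Cn^2$. In both cases the data have the stated
properties.

\smallskip\noindent\emph{3. Loss of mass.}
Let $c$ be any weak solution. Each $c_i^0$ is bounded and $Q_i^+$
involves only smaller sizes, so by induction each $c_i$ is bounded on
$\Omega_1$. Hence, stage by stage, $c$ is the solution constructed
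above, and $c_i=0$ for sizes which belong to no stage.

Let $M_n(t)$ be the total mass carried by the sizes of stages
$1,\dots,n$. Mass leaves these sizes only through the output of stage
$n$. We use \eqref{eq:count}, $p_{n+1}\ge L_np_n$ and
$\prod_n(1-\eta_n)=1/2$ to get
\[
 M_n(0)-M_n(1)=p_{n+1}\int_{\Omega_1}f_{n+1}
 \ge p_{n+1}R_{n+1}|E_{n+1}|\ge\frac{R_1|\Omega|}8 .
\]
Letting $n\to\infty$ gives
$\int_\Omega\rho(1)\le\int_\Omega\rho^0-R_1|\Omega|/8$.
\end{proof}

\section{Appendix: Positivity of the symbol}

\begin{lem}\label{lem:symbol}
In cases (a), (b) and (c) of Hypothesis \ref{hyp}, the function $S$ in
\eqref{eq:symbol} satisfies $\inf_\xi(1+\xi^2)S(\xi)>0$.
\end{lem}

\begin{proof}
Since $S$ is even, we take $\xi\ge0$.

\smallskip\noindent\emph{Case (a).}
There is one term in \eqref{eq:monomials}, with $\gamma_1=\alpha$ and
$\nu_1=1/2$. We have $1+\kappa=(7/5)^2$. Put
$\omega:=\log(7/5)<0.34$. Then
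\[
 S(\xi)=\frac2{1+4\xi^2}\Big[\frac1{25}
 +\frac{\pi\,\big(A(\xi)+\frac25-\alpha\big)}{\cosh\pi\xi}\Big],
\]
where
\[
 A(\xi):=\tfrac75\,(\cos2\omega\xi+2\xi\sin2\omega\xi-1)
 =\tfrac{14}5\sin\omega\xi\;(2\xi\cos\omega\xi-\sin\omega\xi).
\]
For $\xi\le3$ we have $\omega\xi<\pi/3$. Hence
$2\xi\cos\omega\xi\ge\xi\ge\sin\omega\xi\ge0$, and $A(\xi)\ge0$. For
$\xi\ge3$,
\[
 \frac{\pi|A(\xi)|}{\cosh\pi\xi}\le\frac{28\pi}5(1+\xi)e^{-\pi\xi}
 \le\frac{112\pi}5e^{-3\pi}<\frac1{100}.
\]
So the square bracket is at least $3/100$ for all $\xi$.

\smallskip
In the two other cases $\kappa=0$. For $z=\nu+\ii\xi$ with $0<\nu<1$ we
have
\[
 |\sin\pi z|^2=\sin^2\pi\nu+\sinh^2\pi\xi
 \ge(1+\xi^2/\nu^2)\sin^2\pi\nu ,
\]
and therefore
\begin{equation}\label{eq:sin}
 \frac1{|z\sin\pi z|}\le\frac1{\sin\pi\nu}\,\frac\nu{\nu^2+\xi^2}.
\end{equation}

\smallskip\noindent\emph{Case (b).}
The exponents $\gamma$ and $\alpha$ correspond to $\nu_-$ and $\nu_+$,
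where $\nu_\pm:=(1\pm(\gamma-\alpha))/2$. Both satisfy
$\sin\pi\nu_\pm=s:=\cos(\pi(\gamma-\alpha)/2)$. By \eqref{eq:sin},
\[
 S(\xi)\ge\frac{A_-\nu_-}{\nu_-^2+\xi^2}+\frac{A_+\nu_+}{\nu_+^2+\xi^2},
 \qquad A_-:=1-\frac{\pi\gamma}s\le A_+:=1-\frac{\pi\alpha}s .
\]
Condition \eqref{eq:range} says exactly that
$A_-/\nu_-+A_+/\nu_+>0$. In particular $A_+>0$. Since $\nu_+\ge\nu_-$,
\[
 S(\xi)\ge\Big(\frac{A_-}{\nu_-}+\frac{A_+}{\nu_+}\Big)
 \frac{\nu_-^2}{\nu_-^2+\xi^2}.
\]

\smallskip\noindent\emph{Case (c).}
Here $a_{i,j}=(j/i)^{1/3}+2+(j/i)^{-1/3}$. With $z=\frac16+\ii\xi$,
\[
 S(\xi)=\frac6{1+36\xi^2}+\frac4{1+4\xi^2}+\frac{6/5}{1+\frac{36}{25}\xi^2}
 -\frac\pi3\re\frac{1-2z}{(1-z)\,z\sin\pi z}.
\]
Let $q:=(1+36\xi^2)/(1+4\xi^2)$. Then
\[
 \Big|\frac{1-2z}{1-z}\Big|^2
 =\frac{16}{25}\,\frac{1+9\xi^2}{1+\frac{36}{25}\xi^2}\le\frac{16}{25}\,q ,
\]
and \eqref{eq:sin} gives $|z\sin\pi z|^{-1}\le12/(1+36\xi^2)$. Using
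$2\sqrt q\le1+q$ and $8\pi<26$, we conclude that
\[
 (1+36\xi^2)S(\xi)\ge6+\frac{26}5\,q-\frac{16\pi}5\sqrt q
 \ge6-\frac{8\pi}5>0 .\qedhere
\]
\end{proof}

\end{document}
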